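\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\O{{\mathcal O}}
\def\R{{\mathcal R}}
\def\S{{\mathcal S}}
\def\T{{\mathcal T}}
\def\e{{\mathbf e}}
\def\Hom{{\rm Hom}}
\def\tr{{\rm tr}}
\begin{document}
\title[Orbits of exceptional matrix factorizations]{Orbits of exceptional matrix factorizations for invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Aramaki--Takahashi proved that the maximally-graded matrix factorizations of a chain type polynomial admit a full exceptional collection $(E,\tau E,\tau^2E,\dots)$, where $\tau$ is a grading shift. We determine what becomes of this theorem for the other invertible polynomials.

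For every loop type polynomial we give a full Lefschetz collection made of the grading shifts of two explicit objects, express its Euler matrix by zeta functions and identify its residual category. We find the exact maximal length of an exceptional collection generated by one object and one grading shift; our construction attains it. Finally, we prove that the theorem of Aramaki--Takahashi characterizes chain type among all invertible polynomials, up to quadratic summands.
\end{abstract}
\maketitle

\section{Introduction}
Consider an invertible polynomial $f\in S:=\CC[x_1,\dots,x_n]$. Following the classification in \cite{KrS}, we mean by this a Thom--Sebastiani sum of polynomials of the two forms
\begin{align}
&x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}&&(\text{chain type},\ n\ge1),\label{eq:chain}\\
&x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}x_1&&(\text{loop type},\ n\ge2),\label{eq:loop}
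\end{align}
with all $a_i\ge2$. Let $\T_f:={\rm HMF}^{L_f}_S(f)$ be its category of maximally-graded matrix factorizations. Under mirror symmetry, distinguished bases of vanishing cycles of the transposed polynomial $\widetilde f$ should give full exceptional collections in $\T_f$.

Such collections exist for every $f$, by Hirano--Ouchi \cite{HO} for chain type and by Favero--Kaplan--Kelly \cite{FKK} in general. Strong ones were constructed for chain type \cite{HO}, for $n=2$ \cite{HS} and for $n\le3$ \cite{Kr}. For chain type, Aramaki--Takahashi \cite{AT} found a full exceptional collection of the very special form
\begin{equation}\label{eq:orbit}
(E,\tau E,\dots,\tau^{m-1}E)
\end{equation}
with a grading shift $\tau$, and computed its Euler matrix from a zeta function. It is the counterpart of the distinguished basis conjectured by Orlik--Randell \cite{OR} and obtained by Varolgunes \cite{V}, and it is the starting point of \cite{PV}. Aramaki--Takahashi asked for a systematic construction of an equally good collection for loop type.

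We call an exceptional collection \eqref{eq:orbit} a {\em $\tau$-orbit collection}. Our aim is to answer the question for loops and to decide how far one orbit can go. The results may be summarized as follows.

\begin{thm}\label{thm:intro}
\begin{enumerate}
\item If $f$ is of loop type, then $\T_f$ has a full Lefschetz exceptional collection consisting of grading shifts of two stabilizations of coordinate subspaces. Its Euler matrix is given by zeta functions of chain type. The grading shifts of one object never suffice.
\item If $f$ is of loop type, then the maximal length of an orbit collection, over all objects and all grading shifts, is
\[
\left(a_1\cdots a_n-(-1)^n\right)\left(1-\min_i\widetilde q_i\right),
\]
where $\widetilde q_1,\dots,\widetilde q_n$ are the weights for which $\widetilde f$ has degree one.
\item An invertible polynomial without a summand $x^2$ has a full orbit collection for some grading shift if and only if it is of chain type.
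\end{enumerate}
\end{thm}

We also classify the polynomials admitting a full $\tau$-orbit collection when $\tau$ is only assumed to commute with the grading shifts on the Grothendieck group. This covers {\em every} autoequivalence if $f$ has no non-trivial diagonal symmetry of determinant one. The case of a non-commuting $\tau$ is not settled here; see Remark~\ref{rem:limit}.

The paper is arranged as follows. Section~2 fixes notation and collects standard facts. Section~3 gives the precise statements. In Section~4 we first construct the collection for loops. We then prove its optimality by comparing the degree of a polynomial with a number of sign changes of the Euler form, and we finish with Thom--Sebastiani sums.

\section{Preliminaries}
\subsection{Invertible polynomials}
The maximal grading $L_f$ is the abelian group generated by $\vec x_1,\dots,\vec x_n,\vec f$, subject to the relations that each monomial of $f$ has degree $\vec f$. Put $\Gamma_f:=L_f/\ZZ\vec f$. It is the character group of the group of diagonal symmetries of $f$.

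For \eqref{eq:chain} and \eqref{eq:loop}, put $d_i:=a_1\cdots a_i$ and $d_0:=1$. Then $\Gamma_f$ is cyclic, of order $d_n$ and $d_n-(-1)^n$ respectively. It is generated by $\vec t:=(-1)^n\vec x_1$, and
\begin{equation}\label{eq:degrees}
\vec x_i=(-1)^{n+1-i}d_{i-1}\vec t\quad\text{in }\Gamma_f.
\end{equation}

For a tuple $b=(b_1,\dots,b_m)$ of integers $\ge2$, possibly empty, put $e_i:=b_1\cdots b_i$, $e_0:=1$ and
\begin{equation}
\varphi_b(t):=\prod_{i=0}^m(1-t^{e_i})^{(-1)^{m-i}},\qquad \mu(b):=\sum_{i=0}^m(-1)^{m-i}e_i.
\end{equation}
Since $\varphi_{(b_1,\dots,b_m)}\varphi_{(b_1,\dots,b_{m-1})}=1-t^{e_m}$, induction shows that $\varphi_b$ is a polynomial of degree $\mu(b)$ dividing $1-t^{e_m}$. We have $\mu(b)>e_m/2$ unless $b=(2)$. We write $\e[\theta]:=\exp(2\pi\sqrt{-1}\theta)$.

\subsection{Matrix factorizations}
We use the conventions of \cite[Section~2]{AT}. The translation $T$ and the Serre functor $\S$ of $\T_f$ satisfy
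\[
T^2=(\vec f),\qquad \S=T^n(-\vec x_1-\dots-\vec x_n).
\]
Put $\Hom^*(X,Y):=\bigoplus_p\Hom(X,T^pY)$. The group $\Gamma_f$ acts on $\Lambda_f:=K_0(\T_f)$ and preserves the Euler form $\chi$.

We shall also need non-isolated singularities. Let $g\in S$ be homogeneous for an abelian group $L$ which has a homomorphism to $\QQ$ that is positive on all $\vec x_i$. If $g=\sum_{i\in I}x_ih_i$, denote by $K_I$ the Koszul factorization stabilizing $S/(x_i;\,i\in I)$. Up to isomorphism it does not depend on the $h_i$. For $i\notin I$ there is an exact triangle
\begin{equation}\label{eq:koszul}
K_I(-\vec x_i)\stackrel{x_i}{\longrightarrow}K_I\longrightarrow K_{I\cup\{i\}}\longrightarrow TK_I(-\vec x_i).
\end{equation}
Put $\CC^{stab}:=K_{\{1,\dots,n\}}$. We use the following graded forms of standard facts.

\begin{lem}[{cf. \cite[Section~4]{D}}]\label{lem:hom}
\begin{enumerate}
\item The space $\bigoplus_{\vec l\in L/\ZZ\vec g}\Hom^*(K_I,K_J(\vec l))$, graded by $\vec l$ and by parity, is the cohomology of
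\[
S/(x_j;\,j\in J)\otimes{\textstyle\bigwedge}(\xi_i;\,i\in I)\quad\text{with differential}\quad\sum_{i\in I}(x_i\xi_i\pm h_i\partial_{\xi_i}).
\]
Here $\xi_i$ is odd of degree $-\vec x_i$.
\item If $\Hom^*(\CC^{stab}(\vec l),X)=0$ for all $\vec l$, then $X=0$.\qed
\end{enumerate}
\end{lem}

For (ii), recall that for a reduced factorization $X$ the sum of these spaces is $X\otimes_S\CC$ up to a shift. By (ii) and \eqref{eq:koszul}, an exceptional collection in $\T_f$ is full as soon as it generates all grading shifts of one $K_I$ (cf. \cite[Theorem~4.5]{KST}).

For a Thom--Sebastiani sum $f=f_1\oplus\dots\oplus f_s$, morphisms between exterior tensor products obey the K\"unneth formula, and the product of full exceptional collections is a full exceptional collection \cite{BFK1}. Hence
\begin{equation}\label{eq:TS}
\Gamma_f=\prod_i\Gamma_{f_i},\qquad(\Lambda_f,\chi)=\bigotimes_i(\Lambda_{f_i},\chi).
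\end{equation}
A summand $x^2$ does not change the category.

We say that $X$ is {\em built from} a list of objects if it is an iterated extension of finitely many of their translates. A factor which occurs exactly once lies in the triangulated subcategory generated by $X$ and the remaining factors.

\section{Main result}
We begin with the theorem that we extend. Put $I:=\{n,n-2,\dots\}\subset\{1,\dots,n\}$.

\begin{thm}[Aramaki--Takahashi \cite{AT}]\label{thm:AT}
Let $f$ be the chain \eqref{eq:chain}, and put $E_j:=K_I(j\vec t)$ and $\mu:=\mu(a_1,\dots,a_n)$. Then $(E_0,\dots,E_{\mu-1})$ is a full exceptional collection, and $\sum_{j=0}^{d_n-1}\chi(E_0,E_j)t^j=\varphi_{(a_1,\dots,a_{n-1})}(t)$.\qed
\end{thm}

Now let $f$ be the loop \eqref{eq:loop}, with indices read modulo $n$. Let $\epsilon\in\{0,1\}$ be the residue of $n$ modulo $2$, and put
\[
D:=d_n-(-1)^n,\qquad w_i:=\mu(a_{i+1},\dots,a_{i+n-1}),\qquad w:=w_n,\qquad w_{\min}:=\min_iw_i.
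\]
The definitions give $a_iw_i+w_{i-1}=D$. Thus the $w_i/D$ are the weights of $\widetilde f$, and
\begin{equation}\label{eq:wmin}
w_{\min}\le D/(1+\max_ia_i).
\end{equation}
Define further
\begin{equation}
\nu:=D-w=a_1\mu(a_2,\dots,a_n),\qquad\rho:=w+(-1)^n=a_1\mu(a_2,\dots,a_{n-1}),
\end{equation}
so that $\nu+\rho=d_n$. By \eqref{eq:degrees}, the functor $\S$ is $(w\vec t)$ up to translation. Hence $(\vec t)$ is a polarization of index $\nu$ in the sense of Kuznetsov--Smirnov \cite{KuS}.

Let $J:=I+1$ be the rotation of $I$, and put
\begin{equation}
E_j:=K_I(j\vec t),\qquad F_j:=T^{\lfloor n/2\rfloor}K_J\Big(j\vec t-\sum_{i\in I\setminus\{1\}}\vec x_i\Big).
\end{equation}
Up to even translations, these objects depend only on $j$ modulo $D$.

\begin{thm}\label{thm:loop}
Let $f$ be of loop type and put $\E_k:=(E_k,F_k,F_{k-a_1},\dots,F_{k-\rho+a_1})$.
\begin{enumerate}
\item The Lefschetz collection
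\begin{equation}\label{eq:collection}
(\E_0,\E_1,\dots,\E_{a_1-1},E_{a_1},E_{a_1+1},\dots,E_{\nu-1})
\end{equation}
is a full exceptional collection in $\T_f$.
\item Its Euler matrix is determined by the following identity modulo $t^D-1$:
\[
\sum_{j\in\ZZ/D\ZZ}\begin{pmatrix}\chi(E_0,E_j)&\chi(E_0,F_j)\\ \chi(F_0,E_j)&\chi(F_0,F_j)\end{pmatrix}t^j
=\begin{pmatrix}\varphi_{(a_1,\dots,a_{n-1})}(t)&(1-t)^\epsilon\\ t^{w-\epsilon}(1-t)^\epsilon&\varphi_{(a_2,\dots,a_n)}(t^{-a_1})\end{pmatrix}.
\]
\item The residual category $\R:=\langle E_0,\dots,E_{\nu-1}\rangle^\perp$ is the completely orthogonal sum of $a_1$ copies of $\T_{f'}$, where $f'$ is the chain with exponents $(a_2,\dots,a_{n-1})$. For $n=2$ we read $\T_{f'}$ as $D^b(\CC)$.
\end{enumerate}
\end{thm}

In particular, the Euler matrix of $(E_0,\dots,E_{\nu-1})$ is $1/\varphi_{(a_1,\dots,a_n)}(N)$, with $N=(\delta_{i+1,j})$ of size $\nu$. This is the formula of \cite{AT}; only the size has changed. Taking tensor products gives the following

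\begin{cor}
If $f$ is any invertible polynomial with $\ell$ summands of loop type, then $\T_f$ has a full exceptional collection consisting of grading shifts of $2^\ell$ stabilizations of coordinate subspaces.\qed
\end{cor}

After rotating the variables so that $w=w_{\min}$, Theorem~\ref{thm:loop} is best possible in two respects.

\begin{thm}\label{thm:optimal}
Let $f$ be of loop type.
\begin{enumerate}
\item The maximal length of an exceptional collection $(X,X(\vec l),X(2\vec l),\dots)$ with $X\in\T_f$ and $\vec l\in L_f$ is $D-w_{\min}$.
\item No full exceptional collection consists of grading shifts of a single object.
\end{enumerate}
\end{thm}

Our last theorem is the converse of Theorem~\ref{thm:AT}.

\begin{thm}\label{thm:class}
Let $f$ be an invertible polynomial without a summand $x^2$.
\begin{enumerate}
\item There is a full $\tau$-orbit collection for some grading shift $\tau$ if and only if $f$ is of chain type.
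\item There is a full $\tau$-orbit collection for some autoequivalence $\tau$ commuting with $\Gamma_f$ on $\Lambda_f$ if and only if $f$ is of chain type or is a loop $x^2y+y^ax$.
\end{enumerate}
If $\vec x_1+\dots+\vec x_n$ generates $\Gamma_f$, then every autoequivalence satisfies the commutation condition in {\rm(ii)}.
\end{thm}

For example, $x_1^{a_1}+\dots+x_n^{a_n}$ with $n\ge2$ and pairwise coprime $a_i\ge3$ has no full orbit collection for any autoequivalence. This includes $E_6$ and $E_8$.

\begin{rem}\label{rem:limit}
By \cite[Section~3.2]{FKK}, the loop with exponents $(a_1,\dots,a_n)$ and the chain with exponents $(b,a_1,\dots,a_{n-1})$, $b\ge2$, have equivalent categories whenever $d_n=\mu(b,a_1,\dots,a_{n-1})$. This matches the loop $(2,a)$ with the chain $(2a-1,2)$, which accounts for the extra case in (ii). It also matches the loop $(a,\dots,a)$ with the chain $(a+1,a,\dots,a)$. So the list in (ii) becomes false if the commutation condition is simply dropped. We do not determine the list for arbitrary $\tau$.
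\end{rem}

\begin{rem}
The proofs draw on several known ideas. Collections made of grading shifts of a few objects appear in \cite{HS,Kr}. The decomposition given by $\R$ has the shape that the wall-crossing of \cite{FKK} would have at the value $b=1$, which is not considered there. Lemma~\ref{lem:open} is an elementary form of the window argument of \cite{Se,BFK2}. The alternation of signs along the unit circle is familiar from hypergeometric groups \cite{BeHe} and from the matrices studied in \cite{BaHe}. Lemma~\ref{lem:units} uses the method of Higman \cite{Hi} and Lenstra--Silverberg \cite{LS}; related results on Milnor lattices are due to Hertling and Hertling--Mase \cite{He,HM}.
\end{rem}

\section{Proof}
In Sections~4.1--4.6, $f$ is the loop \eqref{eq:loop}.

\subsection{Morphisms}
\begin{lem}\label{lem:mor}
The objects $E_j$ and $F_j$ are exceptional, and Theorem~\ref{thm:loop}\,{\rm(ii)} holds. Moreover, with all conditions read modulo $D$:
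\begin{enumerate}
\item $\Hom^*(E_i,E_j)\ne0$ only if $j-i\in\{0,1,\dots,w\}$;
\item $\Hom^*(F_i,F_j)\ne0$ only if $i-j\in\{0,a_1,2a_1,\dots,\nu\}$;
\item $\Hom^*(E_i,F_j)$ is one-dimensional if $j-i\in\{0,\epsilon\}$, and zero otherwise;
\item $\Hom^*(F_j,E_i)$ is one-dimensional if $i-j\in\{w,w-\epsilon\}$, and zero otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
We have $f=\sum_{i\in I}x_ih_i$, where $h_i=x_{i-1}^{a_{i-1}}+x_i^{a_i-1}x_{i+1}$ for $i\ne1$ and $h_1=x_1^{a_1-1}x_2$. Apply Lemma~\ref{lem:hom}.

For the pair $(K_I,K_I)$ the cohomology is
\[
\CC[x_i;\,i\notin I]/(x_i^{a_i};\,i\notin I),
\]
tensored with $\bigwedge(\xi_1)$ if $n$ is odd. By \eqref{eq:degrees}, these $x_i$ have degree $d_{i-1}\vec t$, and $\xi_1$ has degree $\vec t$. The signed generating function is $\varphi_{(a_1,\dots,a_{n-1})}$. The monomials other than $1$ have degrees between $1$ and $w<D$. This proves the claims on the $E_j$. Rotating the variables replaces $I$ by $J$ and $\vec t$ by $-a_1\vec t$, and proves those on the $F_j$.

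For the pair $(K_I,K_J)$, all $h_i$ vanish in $S/(x_j;\,j\in J)=\CC[x_i;\,i\in I\setminus\{1\}]$. The cohomology is spanned by $\prod_{i\in I\setminus\{1\}}\xi_i$ and, if $n$ is odd, by its product with $\xi_1$. This gives (iii) and the upper right entry of the matrix. Serre duality gives (iv) and the lower left entry.
\end{proof}

Since $D-\rho+1=\nu+2\epsilon$, part (ii) has the following consequence.
\begin{equation}\label{eq:FF}
\parbox{0.85\textwidth}{If $|i-j|<\rho$ and $\Hom^*(F_i,F_j)\ne0$, then either $i-j\in a_1\ZZ_{\ge0}$, or $n$ is even and $j-i=\rho-1$.}
\end{equation}

\begin{cor}
The collection \eqref{eq:collection} is exceptional.
\end{cor}
\begin{proof}
It consists of the $E_i$ with $0\le i<\nu$ and the $F_j$ with $a_1-\rho\le j<a_1$. We check that all morphisms go forward.

For two $E$'s this follows from (i). For two $F$'s it follows from \eqref{eq:FF}, whose second case goes from $\E_0$ to $\E_{a_1-1}$.

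Suppose $\Hom^*(E_i,F_j)\ne0$. Since $j-\epsilon\ge-w$ and $i$ is not congruent to an element of $[-w,-1]$, part (iii) gives $0\le i\le j$. Thus $E_i$ precedes $F_j$.

Suppose $\Hom^*(F_j,E_i)\ne0$. We have $a_1-1+\epsilon\le j+w-\epsilon\le j+w<D$. By (iv), either $i\ge a_1$, or $i=a_1-1$ and $F_j=F_{a_1-\rho}$ belongs to $\E_0$. Thus $F_j$ precedes $E_i$.
\end{proof}

\subsection{Grading shifts}
Fix a tuple $b=(b_1,\dots,b_m)$ with $m\ge0$, and consider
\[
g:=y_1^{b_1}y_2+\dots+y_m^{b_m}y_{m+1}\in\CC[y_1,\dots,y_{m+1}].
\]
Its maximal grading is free on $\vec g$ and $\vec s:=(-1)^m\vec y_1$. Modulo $\vec g$, the variable $y_i$ has degree $(-1)^{m+1-i}e_{i-1}\vec s$. Put
\[
P_j:=K_{\{m,m-2,\dots\}}(j\vec s),\qquad P'_j:=K_{\{m+1,m-1,\dots\}}(j\vec s).
\]

\begin{lem}\label{lem:open}
Some $P'_j$ is built from $P_0,P_{-1},\dots,P_{-\mu(b)}$, with $P_0$ and $P_{-\mu(b)}$ each occurring exactly once.
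\end{lem}
\begin{proof}
Put $N_+:=e_m+e_{m-2}+\cdots$ and $N_-:=e_{m-1}+e_{m-3}+\cdots$, so that $\mu(b)=N_+-N_-$. For both factorizations we may use $h_i=y_{i-1}^{b_{i-1}}+y_i^{b_i-1}y_{i+1}$, omitting the first term if $i=1$ and the second if $i=m+1$. Lemma~\ref{lem:hom} gives the following.
\begin{itemize}
\item[(a)] The space $\bigoplus_l\Hom^*(P_0,P_l)$ is $\CC[y_{m+1},y_{m-1},\dots]/(y_{m-1}^{b_{m-1}},y_{m-3}^{b_{m-3}},\dots)$, tensored with $\bigwedge(\xi_1)$ if $m$ is odd. All its generators have positive degree.
\item[(b)] The space $\bigoplus_l\Hom^*(P'_0,P'_l)$ is $\CC[y_m,y_{m-2},\dots]/(y_m^{b_m},y_{m-2}^{b_{m-2}},\dots)$, tensored with $\bigwedge(\xi_1)$ if $m$ is even. It is finite-dimensional and all its generators have negative degree.
\item[(c)] The space $\Hom^*(P_j,P'_l)$ is one-dimensional for $l=j+N_-$, and $\Hom^*(P'_j,P_l)$ is one-dimensional for $l=j-N_+$. Otherwise they vanish.
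\end{itemize}

Put $X_0:=P'_{N_-}$. For $0\le k\le\mu(b)$, let $X_{k+1}$ be the cone of the evaluation
\[
\Hom^*(P_{-k},X_k)\otimes P_{-k}\longrightarrow X_k,
\]
and put $X:=X_{\mu(b)+1}$. By (a) and (c), $\Hom^*(P_l,X)=0$ for all $l\ge-\mu(b)$. By \eqref{eq:koszul}, the object $\CC^{stab}(j\vec s)$ is built from the $P_l$ with $j-N_+\le l\le j$. Therefore
\begin{equation}\label{eq:window}
\Hom^*(\CC^{stab}(j\vec s),X)=0\qquad\text{for }j\ge N_-.
\end{equation}

By (b) and (c), the set of $j$ with $\Hom^*(P'_j,X)\ne0$ is finite and contained in $[N_-,\infty)$. Suppose that it has a largest element $j$. The object $\CC^{stab}(j\vec s)$ is also built from $P'_j$, occurring once, and from objects $P'_l$ with $l>j$. So $\Hom^*(\CC^{stab}(j\vec s),X)\ne0$, contrary to \eqref{eq:window}. Hence the set is empty, and $X=0$ by Lemma~\ref{lem:hom}\,(ii).

Thus $X_0$ is built from $P_0,\dots,P_{-\mu(b)}$. The multiplicity of $P_0$ is $\dim\Hom^*(P_0,X_0)=1$. By (c), that of $P_{-\mu(b)}$ is $\dim\Hom^*(X_0,X_0)=1$.
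\end{proof}

Put $G_i:=K_{I\cup\{1\}}(i\vec t)$. This is $E_i$ if $n$ is odd, and the cone of $x_1\colon E_{i-1}\to E_i$ if $n$ is even.

\begin{lem}\label{lem:rel}
\begin{enumerate}
\item The object $G_i$ is built from $F_i,F_{i-a_1},\dots,F_{i-\rho}$, with $F_i$ and $F_{i-\rho}$ each occurring exactly once.
\item If $n$ is odd, then $F_\nu\in\langle E_0,\dots,E_{\nu-1}\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take $b=(a_2,\dots,a_{n-1})$ and $y_i=x_{i+1}$. Then
\[
f=g+x_1(x_1^{a_1-1}x_2+x_n^{a_n}).
\]
Let $\Psi$ be the exact functor which extends scalars to $S$ and tensors with the rank one factorization of the last term. It sends $P_0$ to $K_J$ and $P'_0$ to $G_0$. Up to translation, it carries $(\vec s)$ to $(-a_1\vec t)$. By Lemma~\ref{lem:open}, there is $j$ such that $G_i$ is built from $F_j,F_{j+a_1},\dots,F_{j+\rho}$, the two ends occurring once.

It remains to find $j$. As $D$ is prime to $a_1$ and $\rho<D$, Lemma~\ref{lem:mor}\,(ii) shows that no morphism between these objects raises the index. Hence $\Hom^*(F_j,G_i)$ and $\Hom^*(G_i,F_{j+\rho})$ are non-zero. For either parity of $n$, Lemma~\ref{lem:mor}\,(iii) and (iv) then give $j+\rho\in\{i-1,i\}\cap\{i,i+1\}$ modulo $D$. Since $D\ge3$, we get $j+\rho\equiv i$.

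(ii) Take $b=(a_1,\dots,a_n)$, so that $\mu(b)=\nu-1$. The substitution $y_i\mapsto x_i$, $y_{n+1}\mapsto x_1$ is an exact functor sending $P_l$ to $E_l$ and $P'_0$ to $K_J$. So some $F_j$ is built from $E_0,\dots,E_{\nu-1}$, the two ends occurring once. Then $\Hom^*(E_{\nu-1},F_j)$ and $\Hom^*(F_j,E_0)$ are non-zero. Therefore $j\in\{\nu-1,\nu\}\cap\{\nu,\nu+1\}$ modulo $D$.
\end{proof}

\begin{cor}\label{cor:full}
The objects $E_0,\dots,E_{\nu-1}$, together with any $\rho$ consecutive $F_j$ with indices in $[1-\epsilon-\rho,\nu-1]$, generate $\T_f$. In particular, Theorem~\ref{thm:loop}\,{\rm(i)} holds.
\end{cor}
\begin{proof}
The triangulated subcategory $\C$ that they generate contains $G_i$ for $1-\epsilon\le i\le\nu-1$. By Lemma~\ref{lem:rel}\,(i), we can extend the range of the $F_j\in\C$ one step at a time, in both directions, until it fills $[1-\epsilon-\rho,\nu-1]$. This interval has $D-\epsilon$ elements. For odd $n$ the missing residue is $\nu$, which is supplied by Lemma~\ref{lem:rel}\,(ii).

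So $\C$ contains all grading shifts of $K_J$, and it does not depend on the chosen range. For the range $[a_1-\rho,a_1-1]$ it is generated by the exceptional collection \eqref{eq:collection}. Hence $\C=\T_f$.
\end{proof}

\subsection{The residual category}
Put $\B:=\langle F_0,F_{-a_1},\dots,F_{a_1-\rho}\rangle$. We claim that $\B\cong\T_{f'}$. This is clear for $n=2$.

For $n\ge3$, take $b=(a_2,\dots,a_{n-1})$. Let $\Psi$ be as above, and let $\Psi'$ be the functor to $\T_{f'}$ given by $y_{m+1}\mapsto1$. For $|i-j|<\mu(b)\le e_m$, the monomials in (a) that form a basis of $\Hom^*(P_i,P_j)$ do not involve $y_{m+1}$. On the complexes of Lemma~\ref{lem:hom}, both functors send these monomials to the same monomials. The images form bases of the target spaces. For $\Psi$ this follows from the proof of Lemma~\ref{lem:mor}. For $\Psi'$ it follows from the same computation for $f'$, which gives all monomials not involving $y_{m+1}$, with degrees in $[0,e_m-\mu(b)]$ modulo $e_m$.

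So both functors are fully faithful on $\langle P_0,\dots,P_{\mu(b)-1}\rangle$. The first image is a grading shift of $\B$. The second is $\T_{f'}$ by Theorem~\ref{thm:AT}. This proves the claim.

Suppose that $n$ is odd. The objects $F_{-1},\dots,F_{-\rho}$ lie in $\R$ by Lemma~\ref{lem:mor}, and they generate it by Corollary~\ref{cor:full}. By \eqref{eq:FF}, their classes modulo $a_1$ generate mutually orthogonal grading shifts of $\B$.

Suppose that $n$ is even. Then $\R$ is generated in the same way by $F_{-1},\dots,F_{1-\rho}$ and the left mutation $C$ of $F_0$ through $E_0$. For $1-\rho\le j\le-1$ we have $\Hom^*(C,F_j)=\Hom^*(F_0,F_j)$. We also have $\Hom^*(F_j,C)=0$. Indeed, $\Hom^*(F_j,E_0)$ and $\Hom^*(F_j,F_0)$ both vanish unless $j=1-\rho=-w$. In that case $F_0$ is a translate of $\S F_j$, both spaces are one-dimensional, and composition with the morphism from $E_0$ to $F_0$ is non-zero by Serre duality.

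So the classes modulo $a_1$ are again mutually orthogonal. The class of $0$ generates the mutation of $\B\subset{}^\perp E_0$, which is equivalent to $\B$. This completes the proof of Theorem~\ref{thm:loop}.

\subsection{The Grothendieck group}
Extend $\chi$ to $\Lambda_f\otimes\CC$, antilinearly in the first argument. The eigenspaces of $\Gamma_f$ are mutually orthogonal. If $\vec l$ generates $\Gamma_f$, and $v'$ is the component of $v$ on which $\vec l$ acts by $\zeta^{-1}$, then
\begin{equation}\label{eq:fourier}
\sum_{j\in\ZZ/D\ZZ}\chi(v,v(j\vec l))\zeta^j=D\,\chi(v',v').
\end{equation}
Write $\vec x_i=\beta_i\vec l$; each $\beta_i$ is prime to $D$. For $v=[\CC^{stab}]$, Lemma~\ref{lem:hom} shows that the left side is $\prod_i(1-\zeta^{-\beta_i})$.

\begin{lem}\label{lem:K}
\begin{enumerate}
\item Each non-trivial character of $\Gamma_f$ occurs exactly once in $\Lambda_f\otimes\CC$. The projection $\Lambda'_f$ of $\Lambda_f$ to the sum of these eigenspaces is free of rank one over $\ZZ[t]/(\varphi_{(D)})$, where $t$ acts as $(\vec t)$.
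\item For odd $n$ the invariant part is zero. For even $n$ it has as a basis the projections $\bar E,\bar F$ of $[E_0],[F_0]$. Their Gram matrix is the positive definite matrix
\[
\frac1D\begin{pmatrix}p&1\\1&q\end{pmatrix}=\begin{pmatrix}q&-1\\-1&p\end{pmatrix}^{-1},\qquad p:=a_1a_3\cdots a_{n-1},\quad q:=a_2a_4\cdots a_n.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Every non-trivial character occurs, since $\prod_i(1-\zeta^{-\beta_i})\ne0$ for $\zeta\ne1$. The Gram matrix comes from Theorem~\ref{thm:loop}\,(ii) at $t=1$. As $\Lambda_f$ has rank $d_n=D+(-1)^n$, this determines all multiplicities.

By \eqref{eq:koszul}, $[\CC^{stab}]$ is obtained from each of $[K_I]$ and $[K_J]$ by multiplying by $\lfloor n/2\rfloor$ factors $1-t^\beta$ with $\beta$ prime to $D$. In $\ZZ[t]/(\varphi_{(D)})$ each factor is a unit times the non-zero-divisor $1-t$. So the images of $[K_I]$ and $[K_J]$ differ by a unit. By Theorem~\ref{thm:loop}, either one generates $\Lambda'_f$.
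\end{proof}

\subsection{Carries}
Put
\[
\Theta:=\{\theta\in[0,1]^n\mid a_i\theta_i+\theta_{i+1}\in\{1,\dots,a_i\}\text{ for all }i\},
\]
and call $k_i:=a_i\theta_i+\theta_{i+1}$ the digits of $\theta$. Every choice of digits occurs exactly once, because the maps $y\mapsto(k_i-y)/a_i$ are contractions of $[0,1]$.

Modulo $\ZZ^n$, the set $\Theta$ maps to the group $\Hom(\Gamma_f,\RR/\ZZ)$. A non-zero element of this group has no zero coordinate, so it has exactly one lift to $\Theta$. Zero has no lift if $n$ is odd, and the two lifts $(0,1,0,1,\dots)$ and $(1,0,1,0,\dots)$ if $n$ is even.

Fix $\delta\in\Theta\cap(0,1)^n$. Consider the pairs $\theta,\theta'\in\Theta$ for which the {\em carry} $\gamma:=\theta+\delta-\theta'$ is integral. Then $\gamma\in\{0,1\}^n$. For $k\in\ZZ/2\ZZ$, let $N_k$ be the number of such pairs with $|\gamma|:=\sum_i\gamma_i\equiv k$.

\begin{lem}\label{lem:carry}
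Suppose that some $a_i\ge3$. If $n$ is odd, then $N_0,N_1\ge w_{\min}-1$. If $n$ is even, then $N_{n/2}\ge w_{\min}+2$ and $N_{n/2+1}\ge w_{\min}$.
\end{lem}
\begin{proof}
Let $\kappa_i$ be the digits of $\delta$. The pairs correspond to the solutions $(k,\gamma)$ of
\[
1\le k_i\le a_i,\qquad1\le k_i+\kappa_i-a_i\gamma_i-\gamma_{i+1}\le a_i.
\]
Here $k_i$ and $\gamma_{i+1}$ determine a unique $\gamma_i$. It is independent of $\gamma_{i+1}$ unless $k_i=a_i+1-\kappa_i$. In that case $\gamma_i=1-\gamma_{i+1}$, and we call $k_i$ {\em critical}. The number of $k_i$ compatible with given $(\gamma_i,\gamma_{i+1})$ is the corresponding entry of
\begin{equation}\label{eq:transfer}
\begin{pmatrix}a_i-\kappa_i&a_i-\kappa_i+1\\ \kappa_i&\kappa_i-1\end{pmatrix}.
\end{equation}
Call $i$ an {\em end} if $(\kappa_i,\kappa_{i+1})$ is $(1,1)$ or $(a_i,a_{i+1})$.

\smallskip
{\em Case 1: for some $i$, either $1<\kappa_i<a_i$, or $i$ is an end with $a_i\ge3$.} Rotate so that $i=n$.

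For fixed $\gamma_2$, each parity of $\gamma_n+\gamma_1$ arises from at least $a_1$ pairs $(k_n,k_1)$. In the first alternative, this is because $k_n=1$ gives $\gamma_n=0$ and $k_n=a_n$ gives $\gamma_n=1$. In the second we may assume $\kappa_n=\kappa_1=1$, by the symmetry $\theta_i\mapsto1-\theta_i$. The two counts are then $(a_n-1)a_1$ and $a_1$ if $\gamma_2=1$, and $(a_n-1)(a_1-1)$ and $a_n+a_1-1$ if $\gamma_2=0$.

Fix $(k_2,\dots,k_{n-1})$ whose last non-critical entry is $k_l$, with $l\equiv n-1\pmod 2$. Then $\gamma_2,\dots,\gamma_l$ are determined, and changing $\gamma_n$ flips the even number of carries $\gamma_{l+1},\dots,\gamma_{n-1}$. So $|\gamma|\equiv\gamma_n+\gamma_1$ up to a constant, and each parity occurs at least $a_1$ times. There are $(d_l-d_{l-1})/a_1$ such tuples. Summing over $l\ge2$ gives at least $w-1$ solutions of each parity for odd $n$, and at least $w-a_1+1$ for even $n$.

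For even $n$ we add the tuple all of whose entries are critical (the empty tuple if $n=2$). For it, $\gamma_2=\gamma_n$ and $|\gamma|=\gamma_n+\gamma_1+n/2-1$. By \eqref{eq:transfer}, it contributes
\begin{align*}
(a_n-\kappa_n+1)\kappa_1+\kappa_n(a_1-\kappa_1+1)&\ge a_1+1&&\text{to }N_{n/2},\\
(a_n-\kappa_n)(a_1-\kappa_1)+(\kappa_n-1)(\kappa_1-1)&\ge a_1-1&&\text{to }N_{n/2+1}.
\end{align*}
This settles Case 1.

\smallskip
{\em Case 2: all $\kappa_i\in\{1,a_i\}$, and $a_i=2$ at every end.} The number $s$ of ends has the parity of $n$. It is positive, since alternating digits belong to a lift of zero. Put
\[
U_a:=\begin{pmatrix}1&1-1/a\\0&-1/a\end{pmatrix},\qquad W:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
After negating its second row, the matrix \eqref{eq:transfer} is $a_iU_{a_i}W$ if $\kappa_i=1$ and $-a_iWU_{a_i}$ if $\kappa_i=a_i$. Cut the cycle of indices into $s$ blocks, each finishing with an end. Then
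\[
|N_0-N_1|=d_n|\tr(B_1\cdots B_s)|,\qquad B_j:=\Big(\prod_{i\in\text{block }j}U_{a_i}\Big)W=\begin{pmatrix}\alpha_j&1\\ \eta_j&0\end{pmatrix}.
\]
Here $\eta_j=\prod_i(-1/a_i)$, and $y\mapsto\alpha_j+\eta_jy$ is the composite of the maps $y\mapsto1-(1+y)/a_i$ along the block. Each of these maps sends $[-1,1]$ into $[0,1]$, $[0,1]$ into $[0,1)$, and $[0,1)$ into $(0,1)$. The last one has $a_i=2$. Consequently $\alpha_j>0$, and:
\begin{itemize}
\item a block of length $1$ has $(\alpha_j,\eta_j)=(\frac12,-\frac12)$;
\item a block of length $\ge2$ has $\alpha_j+|\eta_j|\le\frac12$;
\item a block of length $\ge3$ has $\alpha_j>|\eta_j|$, hence $\alpha_j\ge2|\eta_j|$, as $\alpha_j/\eta_j\in\ZZ$.
\end{itemize}

We claim that $|\tr(B_1\cdots B_s)|\le\frac12$. Number the blocks so that the first contains an exponent $\ge3$. It has length $\ge2$, and $|\eta_1|\le\frac16$. For $s=1$ the trace is $\alpha_1$.

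For $s=2$ the trace is $\alpha_1\alpha_2+\eta_1+\eta_2$. If the second block has length $\ge2$, its absolute value is at most $(\frac12+|\eta_1|)(\frac12+|\eta_2|)\le\frac23\cdot\frac34$. Otherwise the first block has odd length $\ge3$, and the trace is $\frac12\alpha_1-|\eta_1|-\frac12\in[-\frac12,0]$.

For $s\ge3$, put $M:=B_2\cdots B_s$. Right multiplication by $B_j$ does not increase the maximum norm of a row vector, and $(1,0)B_jB_{j+1}=(\alpha_j\alpha_{j+1}+\eta_{j+1},\alpha_j)$ has norm at most $\frac12$. Thus $|M_{11}|,|M_{12}|\le\frac12$ and $|M_{21}|=|\eta_2(B_3\cdots B_s)_{11}|\le\frac14$. The trace is $\alpha_1M_{11}+\eta_1M_{12}+M_{21}$, and the claim follows.

The total number of pairs is $d_n+(-1)^n$, so $N_0,N_1\ge d_n/4+(-1)^n/2$. By \eqref{eq:wmin}, $w_{\min}\le D/4$. This suffices for odd $n$. For even $n$ we have $s\ge2$, so $4$ divides $d_n$. Then $N_0,N_1\ge d_n/4+1$ and $w_{\min}\le d_n/4-1$.
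\end{proof}

\subsection{The longest orbit}
We prove Theorem~\ref{thm:optimal}. The length $D-w_{\min}$ is attained by Theorem~\ref{thm:loop}, after a rotation. Suppose that $(X,X(\vec l),\dots)$ is exceptional of length $m>D-w_{\min}$. By \eqref{eq:wmin}, $m>D/2$, so $\vec l$ generates $\Gamma_f$.

Choose $0<r<D$ with $r\vec l=w\vec t$ in $\Gamma_f$, and put $c_j:=\chi(X,X(j\vec l))$. This sequence has period $D$ and satisfies
\[
c_0=1,\qquad c_{r-j}=(-1)^nc_j,\qquad c_j=0\quad(-m<j<0).
\]
Since $c_r\ne0$, we get
\begin{equation}\label{eq:r}
r\le D-m<w_{\min}.
\end{equation}
If all $a_i=2$, then $w=w_{\min}=D/3$. In that case $r\in\{D/3,2D/3\}$, which contradicts \eqref{eq:r}. So assume that some $a_i\ge3$.

We have $c_j=0$ for $r<j<r+m$ and for $D-m<j<D$, hence for all $r<j<D$. Put
\[
c(t):=\sum_{j=0}^rc_jt^j,\qquad h(\theta):=\e[-n/4-r\theta/2]\,c(\e[\theta]).
\]
The function $h$ is real and satisfies $h(\theta+1)=(-1)^rh(\theta)$. It has at most $r$ zeros in $[0,1)$, counted with multiplicity.

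Choose the integers $\beta_i$ of Section~4.4 so that $\sum_i\beta_i=-r$. Then
\[
\prod_i(1-\e[-\beta_i\theta])=2^n\e[n/4+r\theta/2]\prod_i\sin(\pi\beta_i\theta).
\]
By \eqref{eq:fourier} and Lemma~\ref{lem:K}\,(i), the number $c(\e[\theta])$ is a non-negative multiple of this product for $\theta=j/D$, $0<j<D$. Hence
\begin{equation}\label{eq:signs}
s_j\,h(j/D)\ge0,\qquad s_j:=(-1)^{\sum_i\lfloor\beta_ij/D\rfloor}.
\end{equation}
For odd $n$ we have $h(0)=0$. For even $n$, Lemma~\ref{lem:K}\,(ii) gives $c(1)\ge0$, so \eqref{eq:signs} extends to $j=0,D$ with $s_0:=(-1)^{n/2}$ and $s_D:=(-1)^rs_0$.

Let $V$ be the number of sign changes in $s_\epsilon,\dots,s_{D-\epsilon}$. Recall that a non-zero real analytic function which weakly alternates in sign at $k+1$ points has at least $k$ zeros, with multiplicity, in the closed interval they span. We apply this inside $(0,1)$ for odd $n$, and over arbitrarily many periods for even $n$. It gives $r\ge V+\epsilon$.

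Let $\delta_i$ be the fractional part of $\beta_i/D$. Then $\delta\in\Theta$ generates $\Hom(\Gamma_f,\RR/\ZZ)$. For any lift $\theta\in\Theta$ of $j\delta$ we have $s_j=(-1)^{\sum_i(\beta_ij/D-\theta_i)}$. Thus $s_js_{j+1}$ is $(-1)^{|\gamma|}$ times a sign independent of $j$, where $\gamma$ is the carry from $j\delta$ to $(j+1)\delta$.

For odd $n$, these steps are exactly the pairs counted in Lemma~\ref{lem:carry}. For even $n$, the lemma counts each of the steps $j=0$ and $j=D-1$ twice, with $|\gamma|=n/2$. In both cases it gives $V+\epsilon\ge w_{\min}$. This contradicts \eqref{eq:r} and proves (i).

For even $n$, statement (ii) holds because $\Lambda_f\otimes\CC$ is not a cyclic $\Gamma_f$-module. For odd $n$, a collection as in (ii) uses all elements of $\Gamma_f$ but one. Let $X$ be its last object and $X(\vec l)$ the omitted shift. Then $\Hom^*(X,X(\vec l'))=0$ unless $\vec l'\in\{0,\vec l\}$, and by Serre duality this space is non-zero for $\vec l'=\vec l$. So $\vec l$ generates $\Gamma_f$, since otherwise the collection would contain a whole coset and hence a cycle of morphisms. Therefore $(X,X(\vec l),\dots,X((D-2)\vec l))$ is exceptional. As $w_{\min}\ge3$, this contradicts (i).

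\subsection{Isometries}
From now on $f=f_1\oplus\dots\oplus f_s$, where each $f_i$ is a chain other than $x^2$ or a loop. Let $\O$ be the ring of integers of a cyclotomic field containing all roots of unity that occur. Complex conjugation commutes with the Galois group. We repeatedly use the following consequence of the inequality of arithmetic and geometric means.
\begin{equation}\label{eq:AMGM}
\text{For $0\ne c\in\O$, the average of the conjugates of $|c|^2$ is at least $1$.}
\end{equation}

\begin{lem}\label{lem:units}
For every tuple $b$, the ring $\O[t]/(\varphi_b)$ has no idempotents other than $0$ and $1$. An element of it with absolute value $1$ at all roots of $\varphi_b$ has the form $ct^j$, $c\in\O$.
\end{lem}
\begin{proof}
The case $m=0$ is trivial. For $m\ge1$, write $\varphi_b=\psi\varphi'$, where $\psi=(1-t^{e_m})/(1-t^{e_{m-1}})$ and $\varphi'=\varphi_{(b_1,\dots,b_{m-2})}$ ($\varphi'=1$ if $m=1$). Let $u=\sum_{j=0}^{e_m-1}c_jt^j$ be an idempotent, or have absolute value $1$ at all roots. By Parseval's identity, the average of $|u|^2$ over the roots of $\psi$ is
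\[
\frac1{b_m-1}\sum_{j<k,\ j\equiv k\ (e_{m-1})}|c_j-c_k|^2.
\]
It is a rational number $\le1$. By \eqref{eq:AMGM}, at most $b_m-1$ of the differences are non-zero. Each residue class modulo $e_{m-1}$ has $b_m$ members. So, with at most one exception, the coefficients are constant on residue classes. This means $u\equiv ct^j\pmod\psi$.

After replacing $u$ by $1-u$ if necessary in the first case, and dividing by $ct^j$ in the second, we have $u=1+\psi v$. At a root of $\varphi'$ this reads $u=1+b_mv$, with $v$ integral. Such a value is never $0$, which proves the first claim.

In the second case all conjugates of this value of $v$ have absolute value at most $2/b_m$. So $v=0$, or $b_m=2$ and $u=v=-1$. By the first claim, applied to $-v$ modulo $\varphi'$, the same alternative holds at all roots of $\varphi'$. Hence $u=1$ or $u=-t^{e_{m-1}}$.
\end{proof}

\begin{prop}\label{prop:isom}
Every isometry $\tau$ of $(\Lambda_f,\chi)$ commuting with $\Gamma_f$ has the form $\pm\bigotimes_i(\vec l_i)\sigma_i$ with $\vec l_i\in\Gamma_{f_i}$. Here $\sigma_i=1$ unless $f_i=x^2y+y^ax$. In that case $\sigma_i$ is an isometry of $\Lambda_{f_i}$ which is the identity on the non-trivial eigenspaces. On the invariant plane it is $\pm1$, a reflection, or, only if $a=2$, a rotation of order $3$.
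\end{prop}
\begin{proof}
{\em Step 1.} For a chain, put $\Lambda'_{f_i}:=\Lambda_{f_i}$. Each $\Lambda'_{f_i}$ is free of rank one over a ring $R_i=\ZZ[t_i]/(\varphi_{b^i})$ with $b^i\ne(2)$. For a loop this is Lemma~\ref{lem:K}. For a chain it follows from Theorem~\ref{thm:AT} and \eqref{eq:fourier}, with $b^i$ the tuple of exponents. So $\tau$ acts on $\bigotimes_i\Lambda'_{f_i}$ by an element $u\in\bigotimes_iR_i$, all of whose values have absolute value $1$.

Fix $i$. By Lemma~\ref{lem:units}, at each $\O$-point $z$ of $R':=\bigotimes_{k\ne i}R_k$ the element $u$ specializes to $c(z)t_i^{j(z)}$. If $z$ and $z'$ are congruent modulo a maximal ideal $\mathfrak p$ of $\O$, then $t_i^{j(z)-j(z')}$ is a scalar modulo $(\mathfrak p,\varphi_{b^i})$. Since $\deg\varphi_{b^i}>|\Gamma_{f_i}|/2$, this forces $j(z)\equiv j(z')$ modulo $|\Gamma_{f_i}|$.

By the first claim of Lemma~\ref{lem:units}, any two points of $R_k$ are joined by a sequence of such congruences. The same is then true for $R'$. So $j(z)$ is constant. Doing this for all $i$ gives $u=\pm\prod_it_i^{j_i}$. We may therefore assume $u=1$.

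{\em Step 2.} Let $A$ be a set of indices of loops with an even number of variables. Let $V_A\subset\Lambda_f\otimes\CC$ be the tensor product of the invariant planes for $i\in A$ and of the $\Lambda'_{f_k}\otimes\CC$ for $k\notin A$. The whole space is the direct sum of the $V_A$, and $\tau=1$ on $V_\emptyset$. At each $\O$-point $z$ of $\bigotimes_{k\notin A}R_k$, the map $\tau$ specializes to an isometry $\tau_z$ of $\O\otimes\bigotimes_{i\in A}\Lambda_{f_i}$.

Take $A=\{i\}$ and use the notation of Lemma~\ref{lem:K}. The vector $\tau_z[E_0]-[E_0]=\tau_z\bar E-\bar E$ is integral and invariant. Its pairings $x,y$ with $[E_0],[F_0]$ lie in $\O$, and its square length is
\begin{equation}\label{eq:norm}
|x-y|^2+(q-1)|x|^2+(p-1)|y|^2.
\end{equation}
As $\tau_z$ is an isometry, this equals $-2\,{\rm Re}\,x$. Equivalently,
\[
|x-y|^2+|x+1|^2+(q-2)|x|^2+(p-1)|y|^2=1.
\]
By \eqref{eq:AMGM}, only one term is non-zero. So $(x,y)$ is $(0,0)$, or $(-1,0)$ with $q=2$, or $(-1,-1)$ with $p=q=2$. The symmetric statement holds for $\bar F$.

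These numbers lie in $\{0,-1\}$ and are values at $z$ of elements of $R'$. By the congruences of Step 1 they do not depend on $z$. So $\tau_z$ is a fixed isometry $\sigma_i$ of $\Lambda_{f_i}$. It is trivial unless $2\in\{p,q\}$, that is, unless $f_i=x^2y+y^ax$. Applying the same computation to its powers, the orbit of $\bar E$ has at most three elements, and three only if $a=2$. Hence $\sigma_i$ has the stated form. We may now assume $\tau=1$ on $V_A$ whenever $|A|\le1$.

{\em Step 3.} Suppose that $A$ is minimal with $\tau\ne1$ on $V_A$, so that $|A|\ge2$. For some $z$ and some tensor product $v$ of classes $[E_0]$ and $[F_0]$, the vector $\tau_zv-v$ is non-zero. By minimality it equals $\tau_z\bar v-\bar v$, where $\bar v$ is the invariant projection of $v$. Since $\max(p,q)/(pq-1)\le\frac23$, all its conjugates have square length at most $4(\frac23)^{|A|}<2$.

On the other hand, \eqref{eq:norm} is at least $|x|^2+|y|^2+|x-y|^2$, and at least two of these terms are non-zero for a non-zero vector. Taking tensor products, the square length of $\tau_zv-v$ is at least a sum of terms $|c|^2$ with $c\in\O$, of which at least $2^{|A|}$ are non-zero. The same holds for its conjugates. This contradicts \eqref{eq:AMGM}. Hence $\tau=1$.
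\end{proof}

\subsection{Thom--Sebastiani sums}
We prove Theorem~\ref{thm:class}. Its last sentence holds because every autoequivalence commutes with $\S$. The ``if'' parts follow from Theorem~\ref{thm:AT} and the equivalence quoted in Remark~\ref{rem:limit}. For $x^2y+y^ax$ we have $w=1$, so the commutation condition is automatic.

Conversely, let $(X,\tau X,\dots,\tau^{\mu-1}X)$ be a full exceptional collection, with $\tau$ commuting with $\Gamma_f$ on $\Lambda_f$. We may replace $\tau$ by $T\tau$. By Proposition~\ref{prop:isom}, $\tau$ acts as $\bigotimes_i\tau_i$ with $\tau_i=(\vec l_i)\sigma_i$. This map has finite order and a cyclic vector. So its eigenvalues are simple, and so are those of each $\tau_i$.

It follows that $\vec l_i$ has more than $|\Gamma_{f_i}|/2$ distinct eigenvalues, and therefore generates $\Gamma_{f_i}$. If $f_i$ is a loop with an even number of variables, then $\sigma_i$ must be a reflection; a rotation of order $3$ would repeat the eigenvalues of $\vec l_i$. In particular $f_i=x^2y+y^ax$.

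After changing signs, the characteristic polynomial of $\tau_i$ is $\pm\varphi_b$ for a tuple $b\ne(2)$. Namely, $b$ is the tuple of exponents for a chain, $(D)$ for a loop with an odd number of variables, and $(2a-1,2)$ for $x^2y+y^ax$.

Suppose $s=1$. A loop with an odd number of variables is excluded, because the proof of Theorem~\ref{thm:optimal}\,(i) uses only the class $[X]$ and the Euler form. The loop $x^2y+y^ax$ is excluded in (i), because a grading shift is the identity on the invariant plane. It remains to rule out $s\ge2$.

For the tuple $b=(b_1,\dots,b_m)$ of $\tau_i$, put $D_i:=e_m$ and
\[
Z_i:=\{j\in\ZZ\mid\varphi_b(\e[j/D_i])=0\}.
\]
This set has the following properties.
\begin{itemize}
\item[(a)] It has period $D_i$ and density $>\frac12$, and it is stable under multiplication by integers prime to $D_i$.
\item[(b)] It contains every integer not divisible by $b_m$, but not $b_m$. So its complement is non-empty and consists of isolated points.
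\item[(c)] Unless $D_i=3$, it contains three consecutive integers: $1,2,3$ if $m=1$, and $b_{m-1}b_m$ with its two neighbours if $m\ge2$.
\end{itemize}
By (a), every $D_i$-th root of unity is a quotient of two eigenvalues of $\tau_i$. Since the eigenvalues of $\tau$ are simple, the $D_i$ are pairwise coprime. Put $\Delta:=\prod_iD_i$ and $Z:=\bigcap_iZ_i$. The eigenvalues of $\tau$ are the $\e[j/\Delta]$ with $j\in Z$.

Let $v_\lambda$ be the component of $[X]$ for the eigenvalue $\lambda$, and let $\Phi$ be the characteristic polynomial of $\tau$. The sum $\sum_\lambda\chi(v_\lambda,v_\lambda)\lambda^k$ is $1$ for $k=0$ and vanishes for $-\mu<k<0$. By Lagrange interpolation,
\[
\chi(v_\lambda,v_\lambda)=\lambda^{\mu-1}/\Phi'(\lambda).
\]
For $j\in Z$, let $\omega(j)$ be this number at $\lambda=\e[j/\Delta]$, divided by its absolute value. Up to a constant, $\e[-\mu\theta/2]\Phi(\e[\theta])$ is a real function with simple zeros, so its derivative alternates in sign at them. Therefore
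\begin{equation}\label{eq:alt}
\frac{\omega(j')}{\omega(j)}=\e\Big[\frac{\mu(j'-j)}{2\Delta}\Big]\,(-1)^{|Z\cap(j,j']|}\qquad(j<j'\text{ in }Z).
\end{equation}
On the other hand, each eigenline of $\tau$ is a tensor product of eigenlines. By \eqref{eq:TS}, there are functions $\omega_i$ on $Z_i$, of period $D_i$, with
\begin{equation}\label{eq:prod}
\omega(j)=\prod_i\omega_i(j).
\end{equation}
We show that \eqref{eq:alt} and \eqref{eq:prod} are incompatible. By the Chinese remainder theorem we may prescribe $j$ modulo each $D_i$ independently.

Suppose that no $D_i$ equals $3$. By (b) and (c), there are $u_i\in Z_i$ and $u'_i\notin Z_i$ whose neighbours all lie in $Z_i$. Consider the four residues $j$ with $j\equiv u_i$ or $u'_i$ for $i=1,2$, and $j\equiv u_i$ for $i\ge3$. Arrange the four ratios $\omega(j+1)/\omega(j-1)$ in a $2\times2$ matrix. By \eqref{eq:prod} it has rank one. Exactly one of the four residues lies in $Z$, so by \eqref{eq:alt} it is a non-zero multiple of $\left(\begin{smallmatrix}1&-1\\-1&-1\end{smallmatrix}\right)$. This is a contradiction.

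Suppose finally that $D_1=3$, so that $Z_1=\ZZ\setminus3\ZZ$ and $D_i\ne3$ for $i\ge2$. By (b) and (c), for each $i\ge2$ there is $u_i$ with $u_i,u_i+1,u_i+3\in Z_i$ and $u_i+2\notin Z_i$. Take $j\equiv u_i$ for $i\ge2$, and $j\equiv1$ or $2$ modulo $3$. By \eqref{eq:prod}, the ratio $\omega(j+3)/\omega(j)$ is the same for the two choices. But $|Z\cap(j,j+3]|$ is $2$ for the first and $1$ for the second, contrary to \eqref{eq:alt}.

This completes the proof of Theorem~\ref{thm:class}, and with it that of Theorem~\ref{thm:intro}.

\end{document}
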